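# Fair k-means from one convex program: a short proof of the ratio ρ + 2

Claude

*Autonomous unpublished manuscript*

## Abstract

Cheng, Mo, Song and Ding proved that a $\rho$-approximation for weighted Euclidean $k$-means yields a $(2\rho+1+\epsilon)$-approximation for fractional fair $k$-means. We give a one-page proof of a stronger bound: the ratio $\rho+2$, with no $\epsilon$, in every dimension. The algorithm solves one convex quadratic program over $n\times n$ matrices and calls the $k$-means algorithm once. At a loss of $\epsilon$, a single linear program can replace the quadratic program. No centroid sets or iterative schemes are needed. We also give a short proof of their lower bound of $3$, directly from label cover.

## 1. Introduction

### The problem

Let $P$ be an indexed set of $n$ points in $\mathbb R^d$ with weights $w_p>0$. In the usual formulation all weights are $1$. We are given an integer $k\ge1$, possibly overlapping groups $P^{(1)},\dots,P^{(m)}\subseteq P$, and bounds $\alpha,\beta\in[0,1]^m$. A vector $z\in\mathbb R^P_{\ge0}$ is **fair** if

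$$
\beta_i\sum_{p\in P}z_p\ \le\ \sum_{p\in P^{(i)}}z_p\ \le\ \alpha_i\sum_{p\in P}z_p\qquad(i=1,\dots,m).
$$

Nonnegative combinations of fair vectors are fair.

A **fair solution** consists of a set $S\subset\mathbb R^d$ of at most $k$ centers and a matrix $F\in\mathbb R_{\ge0}^{P\times S}$ with fair columns and row sums $\sum_sF_{ps}=w_p$. Thus $F_{ps}$ is the mass of $p$ assigned to $s$. The cost of the solution is $\sum_{p,s}F_{ps}|p-s|^2$.

Let $\mathrm{OPT}_{\rm frac}$ be the infimum of this cost. Let $\mathrm{OPT}\ge\mathrm{OPT}_{\rm frac}$ be the optimum over integral solutions, which send each point to a single center. We assume that a fair solution exists; equivalently, the vector $w$ is fair. All input numbers are rational.

### Previous results

The model is due to Chierichetti et al. [6] and Bera et al. [3]. Given a $\rho$-approximation for weighted $k$-means, Song, Mo and Ding [14] obtained the ratio $4\rho+1+\epsilon$. The best previous results, and the only proofs of them known to us, are due to Cheng, Mo, Song and Ding [5].

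* **Their main theorem** [5, Theorem 1]. For every fixed $\epsilon\in(0,1]$, a fair solution of cost at most $(2\rho+1+\epsilon)\mathrm{OPT}_{\rm frac}$ can be computed deterministically in polynomial time, using one $k$-means call and $O((\rho/\epsilon)^2)$ linear programs. When $d$ is part of the input, these programs have $n^{O(\rho/\epsilon)}$ variables.
* **Their lower bound.** The ratio $3-\delta$ is NP-hard to achieve, even for $d=1$.

They ask whether the ratio $2\rho+1+\epsilon$ can be lowered in arbitrary dimension.

### Our results

**Theorem 1.** *Suppose we have a deterministic polynomial-time $\rho$-approximation algorithm for weighted Euclidean $k$-means, with $\rho\ge1$ rational. Each of the following can be computed deterministically in polynomial time, with a single call to that algorithm on $n$ points.*

*(a) A fair solution of cost at most $(\rho+2)\,\mathrm{OPT}_{\rm frac}$, using one convex quadratic program with $n^2$ variables.*

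*(b) For every $\epsilon\in(0,1]$, a fair solution of cost at most $(\rho+2+\epsilon)\,\mathrm{OPT}_{\rm frac}$, using one linear program with $n^2+nd$ variables and $O(nm+n^2d\rho^3/\epsilon^2)$ constraints.*

Since $\rho+2\le2\rho+1$, part (b) implies the main theorem of [5] in full, including its bound on the number of linear programs. (For irrational $\rho$, round $\rho$ up by at most $\epsilon/2$ and halve $\epsilon$.) The ratio $\rho+2$ is new and answers the question above. The removal of $\epsilon$ in (a) is also new, as is an overhead polynomial in both $d$ and $1/\epsilon$ in (b).

The next statement is the lower bound of [5]. Only its proof is new, and that proof is independent of Theorem 1.

**Theorem 2.** *Fix $\delta\in(0,1]$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns a fair solution, even a fractional one, of cost at most $(3-\delta)\mathrm{OPT}$. This holds for $d=1$, unit weights, $\beta_i=\frac12$ and $\alpha_i\in\{\frac12,1\}$.*

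### What is simpler, and what is borrowed

The relaxation in [5] ranges over fair clusterings with arbitrarily many clusters of variable mass. A centroid is then a ratio of two linear functions of the assignment. To handle this, the proof uses approximate centroid sets, a linear program that approximately minimizes a linearized objective, and a convergence analysis for a modified Frank–Wolfe method. It takes thirteen lemmas.

We instead use **one cluster for each input point $q$, of prescribed mass $w_q$**. The centroids become linear in the assignment, so the relaxation is an explicit convex quadratic program. Its analysis needs only the expansion of squares.

Several ingredients come from earlier work.

* Merging fair clusters by running $k$-means on their centroids is from [14].
* Penalizing a squared displacement, and testing optimality by mixing in an optimal solution, is from [5].
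* The matrix $Z^*$ below is the fractional form of the normalized cluster matrix used by Peng and Wei [12]. Mixon, Villar and Ward [11] cluster the column centroids of a relaxed matrix of this kind to learn mixtures.
* The factor $2$ for placing centers at input points is folklore. Borgwardt [4] uses it for barycenters.

Credits for the lower bound are in Section 4.

## 2. The algorithm and the proof of Theorem 1(a)

We use the centroid identity. If points $a_i$ have masses $\mu_i\ge0$, total mass $\mu>0$ and centroid $\bar a$, then for every $c\in\mathbb R^d$,

$$
\sum_i\mu_i|a_i-c|^2=\sum_i\mu_i|a_i-\bar a|^2+\mu\,|\bar a-c|^2. \tag{1}
$$

For a family $u=(u_q)_{q\in P}$ of vectors in $\mathbb R^d$, put $\|u\|^2=\sum_qw_q|u_q|^2$. Let $x$ be the family of input points, so $x_q=q$.

Let $\mathcal Z$ be the polytope of matrices $Z\in\mathbb R_{\ge0}^{P\times P}$ that have fair columns and satisfy

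$$
\sum_qZ_{pq}=w_p\quad(p\in P),\qquad\sum_pZ_{pq}=w_q\quad(q\in P).
$$

For unit weights, these are the doubly stochastic matrices with fair columns. The polytope is nonempty, since it contains $ww^\top/\sum_pw_p$. Define

$$
y_q(Z)=\frac1{w_q}\sum_pZ_{pq}\,p,\qquad
L(Z)=\sum_{p,q}Z_{pq}|p-q|^2,\qquad
f(Z)=L(Z)+\rho\,\|x-y(Z)\|^2 .
$$

The point $y_q(Z)$ is the centroid of column $q$. Both $y$ and $L$ are linear in $Z$, so $f$ is a convex quadratic function.

> **Algorithm.**
> 1. Find $Z\in\mathcal Z$ minimizing $f$, and let $y=y(Z)$.
> 2. Run the $k$-means algorithm on the points $y_q$ with weights $w_q$, obtaining centers $S$.
> 3. Assign all of column $q$ of $Z$ to a center $s(q)\in S$ nearest to $y_q$.

The output matrix has row sums $w_p$, and each of its columns is a sum of fair columns. So the output is a fair solution. We allow an inexact minimizer in the analysis, so that it covers both parts of Theorem 1.

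**Proposition 3.** *Let $0<\theta<1$, and let $Z\in\mathcal Z$ satisfy $(1-\theta^2)f(Z)\le\min_{\mathcal Z}f$. Then lines 2 and 3 of the algorithm produce a solution of cost at most $\frac{\rho+2}{1-\theta}\,\mathrm{OPT}_{\rm frac}$.*

**Proof.** Let $(S^*,F)$ be any fair solution. Delete its empty clusters and move each center to the centroid of its column, keeping the centers indexed. By (1), this does not increase the cost. Let $C$ be the resulting cost, and let $\mu_s=\sum_pF_{ps}>0$. Below, sums over $s$ range over $S^*$.

*Step 1: a comparison matrix.* Put

$$
Z^*_{pq}=\sum_s\frac{F_{ps}F_{qs}}{\mu_s}.
$$

This matrix is symmetric with row sums $w_p$. Its columns are nonnegative combinations of columns of $F$. Hence $Z^*\in\mathcal Z$.

Since $s$ is the centroid of its column, $\sum_pF_{ps}(p-s)=0$. Therefore

$$
y^*_q:=y_q(Z^*)=\frac1{w_q}\sum_sF_{qs}\,s,
\qquad
L(Z^*)=\sum_{s,p,q}\frac{F_{ps}F_{qs}}{\mu_s}\,\bigl|(p-s)-(q-s)\bigr|^2=2C .
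$$

So $y_q^*$ is the centroid of the centers $s$ with masses $F_{qs}$. By (1), every family $u$ satisfies

$$
\sum_{q,s}F_{qs}|u_q-s|^2=\|u-y^*\|^2+R,
\qquad\text{where } R=\sum_{q,s}F_{qs}|y_q^*-s|^2\ge0. \tag{2}
$$

Taking $u=x$ gives $C=\|x-y^*\|^2+R$. Hence

$$
f(Z^*)+\rho R=(\rho+2)\,C. \tag{3}
$$

*Step 2: the cost of the output.* Taking $u=y$ in (2) shows that the centers $S^*$ serve the weighted points $y_q$ at cost at most $\|y-y^*\|^2+R$. The centers $S$ serve them at no more than $\rho$ times this cost.

By (1), the output has cost

$$
\sum_{p,q}Z_{pq}|p-s(q)|^2=\sum_{p,q}Z_{pq}|p-y_q|^2+\sum_qw_q|y_q-s(q)|^2 .
$$

The first sum on the right is at most $L(Z)\le f(Z)$, because the centroid $y_q$ serves column $q$ at least as well as $q$ does. Hence

$$
\text{cost of the output}\ \le\ f(Z)+\rho\|y-y^*\|^2+\rho R. \tag{4}
$$

*Step 3: optimality of $Z$.* The matrix $(1-\theta)Z+\theta Z^*$ lies in $\mathcal Z$. Expanding the square in $f$ gives

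$$
(1-\theta^2)f(Z)\ \le\ f\bigl((1-\theta)Z+\theta Z^*\bigr)
=(1-\theta)f(Z)+\theta f(Z^*)-\theta(1-\theta)\rho\|y-y^*\|^2 .
$$

Rearranging and dividing by $\theta(1-\theta)$, we get

$$
f(Z)+\rho\|y-y^*\|^2\le\frac{f(Z^*)}{1-\theta}. \tag{5}
$$

By (4), (5) and (3), the output costs at most

$$
\frac{f(Z^*)+\rho R}{1-\theta}=\frac{\rho+2}{1-\theta}\,C .
$$

Taking the infimum over fair solutions completes the proof. ∎

**Proof of Theorem 1(a).** A convex quadratic function with rational coefficients can be minimized exactly over a rational polytope in deterministic polynomial time [9]. An exact minimizer satisfies the hypothesis of Proposition 3 for every $\theta\in(0,1)$. Let $\theta\to0$. ∎

## 3. One linear program suffices

For part (b), we replace each square in $\|x-y\|^2$ by a maximum of tangent lines.

**Proof of Theorem 1(b).** Let $\theta=\epsilon/(\rho+2+\epsilon)$, so that $(\rho+2)/(1-\theta)=\rho+2+\epsilon$. Let $J=\lceil4\rho/\theta^2\rceil=O(\rho^3/\epsilon^2)$. For each $q\in P$ and each coordinate $j$, define

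$$
\Gamma_{qj}=\Bigl\{\frac iJ\,(p_j-q_j):\ p\in P,\ i\in\mathbb Z,\ |i|\le J\Bigr\},
$$

$$
h_{qj}(t)=\max_{g\in\Gamma_{qj}}\,(2gt-g^2)=t^2-\operatorname{dist}(t,\Gamma_{qj})^2 .
$$

In line 1 of the algorithm, minimize

$$
\tilde f(Z)=L(Z)+\rho\sum_{q,j}w_q\,h_{qj}\bigl(y_q(Z)_j-q_j\bigr)
$$

instead of $f$. With one extra variable for each maximum, this is a linear program of the stated size.

We claim that $(1-\theta^2)f\le\tilde f\le f$ on $\mathcal Z$. A minimizer of $\tilde f$ then satisfies the hypothesis of Proposition 3, which proves (b).

The upper bound is clear. For the lower bound, fix $Z$, $q$ and $j$. Draw $p$ with probability $Z_{pq}/w_q$, and put $\xi=p_j-q_j$ and $\sigma=(\mathbb E\xi^2)^{1/2}$. Then $\mathbb E\xi=y_q(Z)_j-q_j$. We show that

$$
\operatorname{dist}(\mathbb E\xi,\Gamma_{qj})\le 2\sigma/\sqrt J. \tag{6}
$$

If $\sigma=0$, then $\mathbb E\xi=0\in\Gamma_{qj}$. Otherwise, let $a$ be the largest of the numbers $|p_j-q_j|$, $p\in P$, that is at most $\sigma\sqrt J$. It exists because $p=q$ is allowed. Split $\mathbb E\xi$ into two parts.

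* The part $\mathbb E[\xi\,\mathbf 1_{|\xi|\le a}]$ lies in $[-a,a]$, so it is within $a/J\le\sigma/\sqrt J$ of $\Gamma_{qj}$.
* The part $\mathbb E[\xi\,\mathbf 1_{|\xi|>a}]$ has absolute value at most $\mathbb E\xi^2/(\sigma\sqrt J)=\sigma/\sqrt J$, because $|\xi|>a$ implies $|\xi|>\sigma\sqrt J$.

This proves (6). Now square (6), multiply by $\rho w_q$, and sum over $q$ and $j$. The quantities $w_q\sigma^2$ add up to $L(Z)$, so

$$
f(Z)-\tilde f(Z)\le\frac{4\rho}J\,L(Z)\le\theta^2f(Z).
$$

This is the claimed lower bound. ∎

### Consequences

**Specific ratios.** In fixed dimension, the approximation scheme for weighted $k$-means [8] gives the ratio $3+\epsilon$. On the line, dynamic programming solves weighted $k$-means exactly, so the threshold $3$ is attained.

In arbitrary dimension, the $(3+\ln2+\epsilon)$-approximation of Anand et al. [1] gives $5+\ln2+\epsilon\approx5.69$. The bound of [5] gives $7+2\ln2+\epsilon\approx8.39$. For unit weights our $k$-means call is unweighted. If the subroutine is randomized, our guarantee holds with the same success probability.

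**Homogeneous constraints.** We used only that the fair vectors form a cone given by explicit linear inequalities. Theorem 1 therefore holds for any system of $m$ homogeneous linear inequalities imposed on every cluster. This is the general setting of [5].

**Sparse Wasserstein barycenters.** Given $m$ discrete probability distributions, let $P$ be the disjoint union of their atoms, weighted by their masses. Make each distribution a group with $\alpha_i=\beta_i=1/m$. A fair solution is then exactly a family of transport plans from the $m$ distributions to one common distribution on at most $k$ points, and its cost is their total cost. So Theorem 1 gives a $(\rho+2)$-approximation for the $k$-sparse Wasserstein barycenter problem.

## 4. The lower bound

We keep three ideas from [5]: pairs of points with too few centers, the cost of a pair whose two points share clusters, and groups that make up half of every cluster. The difference is that we impose only covering constraints, each of which can be written directly as a group. This removes the witness variables, the Fourier–Motzkin elimination, the outflow estimates and the synchronization of copies used in [5].

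### 4.1 A covering problem

A label cover instance is a bipartite multigraph $(U,V,E)$ with a map $\pi_e:A\to B$ for each edge $e$. A labeling $(a_u)_{u\in U},(b_v)_{v\in V}$ satisfies $e=(u,v)$ if $\pi_e(a_u)=b_v$. The value of the instance is the largest fraction of edges that a labeling satisfies. We start from the same standard theorem as [5].

**Label cover theorem** [2, 7, 13]. *For every $\gamma>0$ there are finite sets $A,B$ for which it is NP-hard to distinguish value $1$ from value less than $\gamma$, even when all vertices of $U$ have the same degree.*

A **fractional cover** of a hypergraph is a nonnegative vector $t$ on its vertices with $\sum_{i\in h}t_i\ge1$ for every hyperedge $h$. The next lemma uses the subset gadget familiar from the hardness of set cover [7, 10].

**Lemma 4.** *Fix $\eta\in(0,\frac14]$. Given a hypergraph whose hyperedge sizes are bounded in terms of $\eta$, and an integer $r\ge1$, it is NP-hard to distinguish the following cases.*

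* ***Yes:*** *some set of $r$ vertices meets every hyperedge.*
* ***No:*** *every fractional cover $t$ satisfies $\sum_i\min(t_i,\eta)\ge(1-2\eta)r$.*

**Proof.** Take a label cover instance with $\gamma=\eta^3$. The hypergraph has vertex set $U\times A$, and $r=|U|$. For every ordered pair of edges $e=(u,v)$, $e'=(u',v)$, possibly equal, and every $B'\subseteq B$, include the hyperedge

$$
\{(u,a):\pi_e(a)\notin B'\}\ \cup\ \{(u',a'):\pi_{e'}(a')\in B'\}. \tag{7}
$$

If a labeling satisfies all edges, then $\pi_e(a_u)=\pi_{e'}(a_{u'})$ for every such pair. So the $r$ vertices $(u,a_u)$ meet every hyperedge.

Conversely, suppose that $t$ is a fractional cover whose truncation $\bar t=\min(t,\eta)$ has total mass less than $(1-2\eta)r$. We show that the value is at least $\eta^3$.

Call $u$ *light* if $\sum_a\bar t_{u,a}\le1-\eta$. At least $\eta r$ vertices of $U$ are light, since otherwise the total mass would be at least $(1-\eta)^2r$. For light $u$, let $A_u=\{a:t_{u,a}>\eta\}$. Then $|A_u|\le1/\eta$.

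Consider (7) with $u$ light and $B'=\pi_e(A_u)$. On its first part we have $t=\bar t$, so that part has $t$-mass at most $1-\eta$. The second part therefore has $t$-mass at least $\eta$, and hence also $\bar t$-mass at least $\eta$:

$$
\sum_{a':\ \pi_{e'}(a')\in\pi_e(A_u)}\bar t_{u',a'}\ \ge\ \eta. \tag{8}
$$

In particular, $A_u\neq\emptyset$.

Now choose labels independently at random. Give each light $u$ a uniform label from $A_u$. For each $v$ with a light neighbor, fix an edge $e'=(u',v)$ with $u'$ light. Draw a label $a'\in A$ so that each $a'$ has probability at least $\bar t_{u',a'}$; this is possible because $u'$ is light. Set $b_v=\pi_{e'}(a')$. Label all other vertices arbitrarily.

By (8), each edge at a light vertex $u$ is satisfied with probability at least $\eta/|A_u|\ge\eta^2$. These edges form at least an $\eta$ fraction of $E$. So the value is at least $\eta^3$. ∎

### 4.2 The cost of a pair

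The **overlap** of two unit-weight points $p,p'$ in a solution $(S,F)$ is $\sum_s\min(F_{ps},F_{p's})$. The following is a version of the pair estimate in [5].

**Lemma 5.** *Let $0\le t\le\eta\le\frac14$. Suppose that unit-weight points $p=-1$ and $p'=1$ have overlap at least $t$, and let $\kappa=|S\cap[-5,5)|$. Then the two points together cost at least*

$$
4(1-\eta)\,t+(2-4\eta)(2-\kappa).
$$

**Proof.** For $j\in\{-1,0,1\}$, let $D_j=\operatorname{dist}(j,S)$. Centers outside $[-5,5)$ are at distance at least $4$ from each such $j$.

The claimed bound is at most $4\eta+(2-4\eta)(2-\kappa)$, and the cost is at least $D_{-1}^2+D_1^2$. This settles three cases.

* If $\kappa\ge3$, the bound is at most $0$.
* If $\kappa=0$, the bound is at most $4$ and the cost is at least $32$.
* If $\kappa=1$, the bound is at most $2$. The cost is at least $2$, because $D_{-1}+D_1\ge2$.

Now let $\kappa=2$. Choose numbers $0\le\chi_s\le\min(F_{ps},F_{p's})$ with sum $t$. Sending mass $\chi_s$ of both points to $s$ costs $\chi_s(2+2s^2)$, and mass $1-t$ of each point remains. So the cost is at least

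$$
2t+2t\,D_0^2+(1-t)(D_{-1}^2+D_1^2).
$$

Either some $D_j$ is at least $4$, or two of the locations $-1,0,1$ share a nearest center. In both cases, two of the numbers $D_j$ have sum at least $1$. Since $2t\le1-t$, their squares have coefficients at least $2t$ and $1-t$, in some order. By the Cauchy–Schwarz inequality, the cost is at least

$$
2t+\frac{2t(1-t)}{1+t}=\frac{4t}{1+t}\ge4(1-\eta)t .
$$

This is the claimed bound for $\kappa=2$. ∎

### 4.3 Proof of Theorem 2

Fix a rational $\eta\in(0,\delta/12]$. Take an instance of Lemma 4 with vertices $1,\dots,N$ and hyperedge set $H$. If some hyperedge is empty, answer No. Otherwise, put

$$
k=2N-r,\qquad M=\lceil50N^2|H|/\eta\rceil .
$$

**Points.** A *layer* consists of $N$ pairs of points, with pair $i$ at $10i\pm1$. The point set is the disjoint union of two identical *halves*. Each half consists of $M$ layers and, for each $h\in H$, one *token* at the origin. All weights are $1$.

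**Groups.** Make the first half a group with both bounds equal to $\frac12$. Each half then supplies exactly half the mass of every cluster.

Next, consider any layer and any $h\in H$. Let $T$ be any set consisting of one point from each pair $i\in h$ of that layer. Let $G$ be the half that does not contain the layer, and let $z$ be the token of $h$ in $G$. Add the group $(G\setminus\{z\})\cup T$, with lower bound $\frac12$ and upper bound $1$. Given the first group, this group imposes exactly the condition

$$
\sum_{p\in T}F_{ps}\ge F_{zs}\qquad\text{for every center }s. \tag{9}
$$

The instance has polynomial size because the hyperedges have bounded size. It has a fair solution, namely a single cluster containing all points.

**Yes case.** Let $W$ be a set of $r$ vertices meeting every hyperedge. Open one center at $10i$ for each $i\in W$, and two centers at $10i\pm1$ for each $i\notin W$. This uses $k$ centers. Assign the points of all layers to their nearest centers. Assign both tokens of $h$ to the same center $10i$, for some $i\in h\cap W$.

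The two halves are treated identically, so the first group constraint holds. The cluster containing the tokens of $h$ contains both points of pair $i$ in every layer, so (9) holds. Each layer costs $2r$, and hence

$$
\mathrm{OPT}\le2M\cdot2r+2|H|(10N)^2\le4Mr(1+\eta).
$$

**No case.** Take any fair solution and fix a layer. Let $t_i$ be the overlap of pair $i$ in this layer. For a hyperedge $h$ and a center $s$, apply (9) to the set $T$ that takes from each pair $i\in h$ a point with the smaller mass at $s$. Summing over $s$ gives $\sum_{i\in h}t_i\ge1$. Thus $t$ is a fractional cover.

Let $\kappa_i$ be the number of centers in $[10i-5,10i+5)$. These intervals are disjoint, so $\sum_i(2-\kappa_i)\ge2N-k=r$. Apply Lemma 5 to each pair, after translation, with parameter $\min(t_i,\eta)$. The layer costs at least

$$
4(1-\eta)(1-2\eta)r+(2-4\eta)r\ge(6-16\eta)r .
$$

There are $2M$ layers, so the solution costs at least $4Mr(3-8\eta)$.

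Finally, $(3-\delta)(1+\eta)\le3-9\eta<3-8\eta$. An algorithm that always returns cost at most $(3-\delta)\mathrm{OPT}$ would therefore distinguish the two cases of Lemma 4. ∎
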